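\documentclass{article}
\usepackage[totalwidth=13.0cm,totalheight=20.0cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\problembox}[3]{%
\begin{center}\fbox{\begin{tabular}{p{16mm}p{98mm}}
\multicolumn{2}{l}{\textsc{#1}}\\
\textsl{Input:} & #2\\
\textsl{Question:} & #3
\end{tabular}}\end{center}}

\begin{document}

\title{Parameterized Rural Postman Problem: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The Directed Rural Postman Problem asks for a closed walk that traverses a
given set $R$ of arcs in a weighted directed multigraph and spends at most
$\ell$ on top of the weight of $R$. Suppose that $R$ forms $k$ weakly connected
components and that $\ell$ is polynomially bounded. Gutin, Wahlstr\"om and Yeo
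(2013) proved that the problem can then be solved in randomized time and space
$O^*(2^k)$. We give a short proof of their theorem. The algorithm computes
shortest paths, fills in one $|R|\times|R|$ matrix, and adds up $2^{k-1}$
determinants obtained from it by setting entries to zero. It needs no gadgets
and no dynamic programming over subsets, and it runs in polynomial space. With
a symmetric matrix, the same argument solves the undirected problem.
\end{abstract}

\section{Introduction}

Multigraphs in this paper may have loops, and parallel arcs are listed one by
one in the input. Walks in directed multigraphs are directed, while
\emph{connected} and \emph{component} refer to the underlying undirected graph.
A multigraph is \emph{Eulerian} if some closed walk visits all its vertices and
uses each arc (edge) exactly once. By Euler's theorem, a connected multigraph is
Eulerian if in-degree equals out-degree at every vertex or, in the undirected
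case, if all degrees are even; see \cite{BanGut}. We write $\N=\{0,1,\dots\}$
and $[t]=\{1,\dots,t\}$, and $O^*$ hides factors polynomial in the input size.

Given a set $R$ of \emph{required} arcs, a \emph{tour} is a closed walk that
traverses each of them at least once. We consider the following problem.

\problembox{Directed Rural Postman Problem (DRPP)}
{A strongly connected directed multigraph $D=(V,A)$, weights
$\omega\colon A\to\N$, a set $R\subseteq A$, and $\ell\in\N$.}
{Does $D$ have a tour of weight at most $\omega(R)+\ell$?}

\noindent
The undirected problem, URPP, asks the same of a connected undirected
multigraph. Both are NP-hard \cite{LeRi1976}; for their applications see
\cite{EiGeLa1995}.

Let $D[R]$ consist of the required arcs and their end-vertices, and let $k$ be
its number of components. Frederickson \cite{Fre1979} gave a polynomial-time
algorithm for each fixed $k$, and Sorge \emph{et al.}\ \cite{SoBeNiWe2012} drew
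attention to the long-standing question of whether time $O^*(f(k))$ is possible
for some function $f$. Gutin, Wahlstr\"om and Yeo \cite{GWY} obtained randomized
algorithms for DRPP and URPP that use $O^*(2^k)$ time and space when $\ell$ is
bounded by a polynomial in $|V|$.

Their proof\footnote{All our comparisons are with the arXiv version of
\cite{GWY}.} matches up the vertices whose in-degree and out-degree in $D[R]$
differ. It first reduces these differences to $\pm1$. It then attaches a gadget
to every vertex and shows, using a system of distinct representatives, that the
arcs added to $R$ by some optimal solution split into paths between matched
vertices. One such path may link many components, so the matching has a separate
edge for each pair of end-vertices and each set of components visited. The
weights of these exponentially many edges are found by dynamic programming, and
the edges are collected into matrices by the fast zeta transform. Finally, a sum
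of determinants (for URPP, Pfaffians) cancels the disconnected solutions.

We show that the last step suffices by itself if it is applied to
\emph{permutations of the required arcs}. Cut a tour at every required arc. The
end-vertices of the resulting pieces already link all the components, so it does
not matter what a piece visits on its way, and each piece can be replaced by an
ordinary shortest path. This observation (Lemma~\ref{lem:perm}) replaces all the
earlier steps above. The exponential tables disappear with them, so the space
bound becomes polynomial.

The other ingredients are known. It is standard to describe a tour by an
ordering of the required arcs \cite{Lap1997}, and Frederickson \emph{et al.}\
\cite{FrHeKi1978} matched heads to tails of required arcs in an approximation
algorithm. The sieve (Lemma~\ref{lem:sieve}) is the Cut\&Count argument of Cygan
\emph{et al.}\ \cite{CutCount}, which \cite{GWY} brought to this problem. Forms
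of it very close to ours were used by Ganian \emph{et al.}\ \cite{Ganian} for
$f$-factors connecting a given partition, and by Kowalik \emph{et al.}\
\cite{Kowalik} in a polynomial-space algorithm for \textsc{Many Visits TSP}. We
include its proof. The only nontrivial results we quote are Euler's theorem, the
Schwartz--Zippel lemma, and the existence of polynomial-time algorithms for
shortest paths and determinants.

Section~\ref{sec:main} contains the proof, first for DRPP and then for URPP.
Section~\ref{sec:dis} recalls two questions that it leaves open.

\section{Parameterized Rural Postman and Eulerian Extension}\label{sec:main}

The main theorem of \cite{GWY} is phrased in terms of the next problem, whose
equivalence with DRPP is due to Dorn \emph{et al.}\ \cite{DoMoNiWe2013}.

\problembox{Eulerian Extension}
{A directed multigraph $G=(V,R)$ without isolated vertices, weights
$\omega\colon V\times V\to\N$, and $\ell\in\N$.}
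{Can $G$ be made Eulerian by adding a multiset $E$ of arcs with
$\omega(E)\le\ell$?}

\noindent
We only need that it is a special case of DRPP. Form $D$ by adding to $G$ an arc
$uv$ for every $(u,v)\in V\times V$, and give every arc from $u$ to $v$ the
weight $\omega(u,v)$. Then $D[R]=G$. If $G+E$ is Eulerian, it yields a tour of
weight $\omega(R)+\omega(E)$. Conversely, a tour visits all of $V$, so removing
from it one traversal of each required arc leaves a multiset $E$ with $G+E$
Eulerian. In the same way, \textsc{Undirected Eulerian Extension}, where $G$ is
undirected and $\omega$ is symmetric, is a special case of URPP.

Now fix an instance of DRPP. We may assume that $m=|R|\ge1$.

\subsection{Permutation form}

Let a finite set $S$ be partitioned into nonempty classes $S_1,\dots,S_k$, and
write $S_I=\bigcup_{i\in I}S_i$. For a permutation $\pi$ of $S$, call
$I\subseteq[k]$ \emph{$\pi$-closed} if $\pi(S_I)=S_I$. Call $\pi$
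\emph{connected} if the empty set is the only $\pi$-closed subset of $[k-1]$.

For DRPP we take $S=R$, and $S_i$ is the arc set of the $i$th component of
$D[R]$. For $a,b\in R$, possibly equal, let $P(a,b)$ be a minimum weight path in
$D$ from the head of $a$ to the tail of $b$; it has no arcs if these vertices
coincide. Let $d(a,b)$ be its weight, and put
$d(\pi)=\sum_{a\in S}d(a,\pi(a))$.

\begin{lemma}\label{lem:perm}
There is a tour of weight at most $\omega(R)+\ell$ if and only if $R$ has a
connected permutation $\pi$ with $d(\pi)\le\ell$.
\end{lemma}

\begin{proof}
Given such a tour, mark one traversal of each required arc, and let $\pi(a)$ be
the next marked arc after $a$ in cyclic order. The part of the tour between $a$
and $\pi(a)$ weighs at least $d(a,\pi(a))$, so $d(\pi)\le\ell$. Being a single
cycle, $\pi$ maps no nonempty proper subset of $R$ onto itself, so it is
connected.

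Conversely, let $\pi$ be connected, and form $H$ by adding to $D[R]$ new copies
of the arcs of $P(a,\pi(a))$ for every $a\in R$. Each cycle of $\pi$ gives a
closed walk $a,P(a,\pi(a)),\pi(a),\dots$, and these walks partition the arcs of
$H$. Hence in-degree equals out-degree throughout $H$. Each class $S_i$ lies
within one component of $H$. Let $I\subseteq[k-1]$ index the classes outside the
component containing $S_k$. Since $a$ and $\pi(a)$ always lie in the same
component of $H$, the set $I$ is $\pi$-closed, and hence empty. So one component
contains $R$, and with it all the added paths. By Euler's theorem $H$ is
Eulerian, which gives a tour of weight $\omega(R)+d(\pi)$.
\end{proof}

\subsection{Sieving for connected permutations}

Let $S$ be any set partitioned as above, and let $B$ be a matrix with rows and
columns indexed by $S$. Obtain $B_I$ from $B$ by setting $B(a,b)$ to zero
whenever exactly one of $a,b$ is in $S_I$.

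\begin{lemma}\label{lem:sieve}
Over a commutative ring of characteristic two,
\[
\sum_{I\subseteq[k-1]}\det B_I
=\sum_{\pi\text{ connected}}\ \prod_{a\in S}B(a,\pi(a)).
\]
\end{lemma}

\begin{proof}
As signs play no role, $\det B_I$ is the sum of $\prod_a B(a,\pi(a))$ over those
$\pi$ for which $I$ is $\pi$-closed. So the left-hand side counts each $\pi$ once
for every $\pi$-closed subset of $[k-1]$. A connected $\pi$ is thus counted
exactly once. Any other $\pi$ has a nonempty $\pi$-closed set
$J\subseteq[k-1]$. The symmetric difference of two $\pi$-closed sets is
$\pi$-closed, so $I\mapsto I\mathbin{\triangle}J$ pairs off the $\pi$-closed
subsets of $[k-1]$, and $\pi$ is counted an even number of times.
\end{proof}

\subsection{Main result}

We use two standard facts. First, a nonzero polynomial of total degree at most
$m$ over a finite field $\F$ vanishes at a uniformly random point with
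probability at most $m/|\F|$ (Schwartz--Zippel \cite{Sch1980,Zip1979}). Second,
an $m\times m$ determinant over a commutative ring can be computed with $O(m^4)$
additions, subtractions and multiplications \cite{Ber1984,Rote2001}.

\begin{theorem}\label{thm:main}
DRPP and \textsc{Eulerian Extension}, with $k$ components and $\ell$ bounded by a
polynomial in $|V|$, have a randomized algorithm that uses $O^*(2^k)$ time and
polynomial space. It rejects every no-instance and accepts every yes-instance
with probability at least $1/2$.
\end{theorem}

\begin{proof}
It suffices to treat DRPP. Let $\F$ be the field of characteristic two with
$2m\le|\F|<4m$; it can be constructed in polynomial time by exhaustive search.
Take indeterminates $z$ and $x_{ab}$ for $(a,b)\in R\times R$, and put
$B(a,b)=x_{ab}\,z^{d(a,b)}$. By Lemma~\ref{lem:sieve},
\begin{equation}\label{eq:Q}
Q:=\sum_{I\subseteq[k-1]}\det B_I
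=\sum_{\pi\text{ connected}} z^{d(\pi)}\prod_{a\in R}x_{a\pi(a)}.
\end{equation}
The algorithm is as follows.
\begin{quote}
Give each $x_{ab}$ an independent, uniformly random value in $\F$. Compute
$\sum_{I\subseteq[k-1]}\det B_I$ in the ring $\F[z]/(z^{\ell+1})$. Accept if and
only if the result is nonzero.
\end{quote}

For a no-instance, every connected $\pi$ has $d(\pi)>\ell$ by
Lemma~\ref{lem:perm}, so the result is zero. For a yes-instance, some connected
$\pi$ has $d(\pi)=j\le\ell$. Distinct permutations give distinct monomials in
\eqref{eq:Q}, so the coefficient of $z^j$ in $Q$ is a nonzero polynomial of
degree $m$ in the $x_{ab}$. It vanishes at the chosen values with probability at
most $m/|\F|\le1/2$.

The distances $d(a,b)$ are computed in polynomial time. An element of the ring is
a list of $\ell+1$ elements of $\F$, and an entry with $d(a,b)>\ell$ is simply
zero. So the sum takes $O(2^km^4(\ell+1)^2)$ operations in $\F$. The determinants
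are computed one at a time and added to a running total, which takes polynomial
space.
\end{proof}

As usual, $t$ independent runs reduce the error probability to at most $2^{-t}$.

\subsection{The undirected case}

Now let $D$ be undirected. Give each required edge two \emph{ends}, one located
at each of its end-vertices (both at the same vertex for a loop). Let $S$ be the
set of these $2m$ distinct objects, and let $S_i$ consist of the ends in the
$i$th component of $D[R]$. For $a,b\in S$, let $P(a,b)$ be a minimum weight path
between their locations and let $d(a,b)=d(b,a)$ be its weight. A \emph{pairing}
is a permutation of $S$ all of whose cycles have length two. We define $d(\pi)$
as before, so it counts each pair twice.

\begin{lemma}\label{lem:pair}
There is a tour of weight at most $\omega(R)+\ell$ if and only if $S$ has a
connected pairing $\pi$ with $d(\pi)\le2\ell$.
\end{lemma}

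\begin{proof}
Given such a tour, mark one traversal of each required edge. Suppose that the
$j$th marked traversal runs from the end $a_j$ to the end $b_j$, and pair $b_j$
with $a_{j+1}$, indices modulo $m$. Then $d(\pi)\le2\ell$. If $I$ is $\pi$-closed
and $S_I$ contains an end of the $j$th edge, then it contains both ends, and
hence also $a_{j+1}$. So $S_I$ is empty or all of $S$, and $\pi$ is connected.

Conversely, let $\pi$ be a connected pairing, and form $H$ by adding to $D[R]$
new copies of the edges of $P(a,b)$, once for each pair $\{a,b\}$. Every end
belongs to one required edge and one pair, so following required edges and added
paths alternately partitions the edges of $H$ into closed walks. Thus all degrees
are even. Since $a$ and $\pi(a)$ always lie in the same component of $H$, the
argument of Lemma~\ref{lem:perm} shows that $H$ is connected. Euler's theorem
gives a tour of weight $\omega(R)+d(\pi)/2$.
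\end{proof}

A familiar cancellation (see, e.g., \cite{Bjo2010}) makes the sieve discard all
permutations other than pairings.

\begin{theorem}\label{thm:undirected}
Theorem~\ref{thm:main} also holds for URPP and \textsc{Undirected Eulerian
Extension}.
\end{theorem}

\begin{proof}
Take one indeterminate $x_{ab}=x_{ba}$ for each two distinct ends $a,b$. Put
$B(a,b)=x_{ab}\,z^{d(a,b)}$ for $a\ne b$, and $B(a,a)=0$. Permutations $\pi$ and
$\pi^{-1}$ have the same closed sets and, since $B$ is symmetric, the same
product of entries. So they cancel in Lemma~\ref{lem:sieve} unless
$\pi=\pi^{-1}$. A permutation with a fixed point contributes zero. Hence
\[
\sum_{I\subseteq[k-1]}\det B_I
=\sum_{\pi\text{ connected pairing}} z^{d(\pi)}
 \prod_{\{a,b\}\text{ pair of }\pi}x_{ab}^2 .
\]
Distinct pairings give distinct monomials, each of degree $2m$ in the $x_{ab}$.
The algorithm and analysis of Theorem~\ref{thm:main} now apply, with $2m$,
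$2\ell$ and Lemma~\ref{lem:pair} in place of $m$, $\ell$ and
Lemma~\ref{lem:perm}.
\end{proof}

\section{Discussion}\label{sec:dis}

By Lemma~\ref{lem:perm}, DRPP is an assignment problem with the side condition
that the assignment links $k$ given classes. The two questions raised in
\cite{GWY} can be studied in this form, but our proof answers neither.
\begin{itemize}
\item Is time $O^*(f(k))$ possible when $\ell$ is arbitrary and written in
binary? Our algorithm is correct for every $\ell$, but its ring elements have
length proportional to $\ell$.
\item Is there a deterministic algorithm with such a running time? For
polynomially bounded $\ell$, it would suffice to test deterministically, within
this time, whether the coefficients of $1,z,\dots,z^\ell$ in \eqref{eq:Q} all
vanish identically.
\end{itemize}

\end{document}
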